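\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{defi}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\into}{\hookrightarrow}

\begin{document}

\title{Large symplectic balls in stabilized irregular K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $M$ is a compact K\"ahler manifold and $F$ is a general fibre of its Albanese map, then the Gromov width of $M\times\R^2$ is at least that of $F\times\R^2$. This determines the Gromov width of $M\times\R^2$ for every K\"ahler surface with $b_1>0$. If $M$ has maximal Albanese dimension, the width is infinite, even after a complex submanifold is removed from $M$; the one-dimensional case is due to Polterovich and Guth. We also embed $\R^{4n}$ symplectically in $M\times\R^{2n}$ for every closed non-positively curved almost K\"ahler manifold $M$ of real dimension $2n$.
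\end{abstract}

\maketitle

\section{Introduction}

The \textit{Gromov width} $c(X)$ of a symplectic manifold $X$ is the supremum of the capacities of the standard balls of the same dimension which embed symplectically in $X$.

We call $w(M)=c(M\times\R^2)$ the \textit{stabilized width} of $M$. It is not limited by volume, and a point has infinite stabilized width.

Gromov's argument \cite{Gr} shows that $w(S^2)$ is the area of $S^2$. More generally, holomorphic spheres counted by a Gromov--Witten invariant with a point constraint bound the width from above \cite{Lu}. In the other direction, Polterovich found that $w(T^2)=\infty$. Guth \cite{Gu}, who presents this example, proved the same for the punctured torus and made it the key step in his theorem on embeddings of polydiscs. Iterating these embeddings settles products of surfaces of positive genus.

These results raise the question whether rational curves are the only obstruction: \textit{is $w(M)$ infinite for every compact K\"ahler manifold $M$ which is not uniruled?} The embeddings of Polterovich and Guth are written in the flat coordinates of the torus, and to our knowledge the question has been open even for surfaces with $b_1>0$.

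Our main theorem passes from $M$ to a fibre of its Albanese map. Regular fibres are defined in Section~\ref{prel}; the general fibre is a union of regular ones.

\begin{thm}\label{main}
Let $(M,\omega)$ be a compact K\"ahler manifold whose Albanese image has complex dimension $d\geq1$, and let $F$ be a regular Albanese fibre. Let $D\subset M$ be a closed complex submanifold, possibly empty, which is disjoint from $F$. Then for every $R>0$ there is a symplectic embedding
\[F\times B^{2d}(R)\times\R^2\into(M\setminus D)\times\R^2.\]
In particular, $w(M)\geq w(M\setminus D)\geq w(F)$.
\end{thm}

The theorem can be applied again to $F$, until one reaches a manifold with $b_1=0$. If $F$ is a point, we obtain the following extension of Guth's lemma to all dimensions.

\begin{cor}\label{mad}
Let $(M,\omega)$ be a compact K\"ahler manifold of maximal Albanese dimension and $D\subsetneq M$ a closed complex submanifold, possibly empty. Then $w(M\setminus D)=\infty$.
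\end{cor}

For irregular surfaces we get a complete answer to the question.

\begin{cor}\label{surfaces}
Let $(M,\omega)$ be a compact K\"ahler surface with $b_1(M)>0$. If $M$ is birationally ruled, then $w(M)$ is the area of a general fibre of the ruling. Otherwise $w(M)=\infty$.
\end{cor}

A punctured torus is a neighborhood of two circles which cross once. The next corollary is the analogue of this form of Guth's lemma. It also produces simply connected closed manifolds of infinite stabilized width (Example~\ref{sum}).

\begin{cor}\label{skeleton}
Let $(M,\omega)$ be a compact K\"ahler manifold of maximal Albanese dimension and $D$ a smooth divisor Poincar\'e dual to a positive multiple of $[\omega]$. Then $w(U)=\infty$ for every open neighborhood $U$ of the skeleton of $M\setminus D$.
\end{cor}

We do not settle the question in general. In particular, our method says nothing about K3 surfaces. For non-positively curved manifolds, including those with $b_1=0$, we obtain large balls at the price of $n$ stabilizations instead of one (Theorem~\ref{npc}).

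Section~\ref{prel} fixes notation and recalls the results that we quote. Section~\ref{covers} shows that one factor $\R^2$ makes room for the whole maximal free abelian cover of a closed symplectic manifold (Proposition~\ref{abelian}). Section~\ref{fibre} finds large product neighborhoods of $F$ in this cover. Theorem~\ref{main} and its corollaries are proved in Section~\ref{proofs}. Section~\ref{general} contains two results which do not assume the K\"ahler condition.

\section{Preliminaries}\label{prel}

\subsection{Definitions}

Ambient manifolds are connected, while submanifolds such as $D$ may be disconnected. We write $X\into Y$ if there is a symplectic embedding of $X$ in $Y$. All such embeddings below are between manifolds of equal dimension, so it suffices to check that the map is injective and preserves the forms.

We give $\R^{2m}=\C^m$ its standard form $\omega_0$ and put
\[B^{2m}(R)=\{z\in\C^m \mid \pi|z|^2<R\}.\]
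We use $d^c=\frac{i}{4\pi}(\bar\partial-\partial)$, so that $\omega_0=dd^c(\pi|z|^2)$. Two elementary symplectomorphisms will be needed. For an open interval $I$ and a diffeomorphism $k\colon I\to\R$, the map $(q,p)\mapsto(k(q),p/k'(q))$ gives
\begin{equation}\label{strip}
(I\times\R,\,dq\wedge dp)\cong\R^2 .
\end{equation}
The map $v\mapsto\sqrt{2R/\pi}\,(1+|v|^2)^{-1/2}\,v$ gives
\begin{equation}\label{fs}
\bigl(\{v\in\C^m\mid |v|<1\},\ 2R\,dd^c\log(1+|v|^2)\bigr)\cong B^{2m}(R).
\end{equation}

\begin{defi}
For a closed manifold $M$, the \textit{maximal free abelian cover} $\hat M$ is the covering associated with the kernel of $\pi_1(M)\to H_1(M;\Z)/\mathrm{torsion}$. The preimage of a subset $D\subset M$ is denoted by $\hat D$. We use the same letter for a form on $M$ and its lift.
\end{defi}

\subsection{The Albanese map}

Let $M$ be a compact K\"ahler manifold. Its Albanese map $a\colon M\to\Alb(M)=\C^g/\Lambda$ is holomorphic and induces an isomorphism from $H_1(M;\Z)/\mathrm{torsion}$ to $\Lambda$. Therefore
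\[\hat M=\{(x,z)\in M\times\C^g\mid a(x)=[z]\},\]
and the projection $f\colon\hat M\to\C^g$ is a \textit{proper} holomorphic map.

The image $a(M)$ is an irreducible analytic set. Its dimension $d$ is positive exactly when $b_1(M)>0$. One says that $M$ has \textit{maximal Albanese dimension} if $d=\dim_\C M$. Curves of positive genus, complex tori and their complex submanifolds are examples.

\begin{defi}
A \textit{regular Albanese fibre} is a connected component of $a^{-1}(y)$, where $y$ is a smooth point of $a(M)$ and $a$ has rank $d$ at every point of $a^{-1}(y)$.
\end{defi}

By the theorems of Remmert and Sard, the union of the regular fibres is the complement of a proper analytic subset of $M$. Each of them is a compact K\"ahler manifold of codimension $d$, and we equip it with the restriction of $\omega$.

\subsection{An upper bound}

The following form of Gromov's argument is used only for ruled surfaces.

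\begin{prop}[\cite{Gr}, \cite{Lu}; see \cite{MS} for the invariants]\label{gw}
Let $(Y,\omega)$ be a closed symplectic manifold of dimension six and $A\in H_2(Y;\Z)$ a non-zero class. If the genus zero Gromov--Witten invariant of the class $A$ with one point constraint is non-zero, then $c(Y)\leq\omega(A)$.
\end{prop}

\section{Main proposition}\label{covers}

No complex structure is needed in this section.

\begin{prop}\label{abelian}
Let $(M,\omega)$ be a closed symplectic manifold and $D\subsetneq M$ a closed symplectic submanifold, possibly empty. Then
\[(\hat M\setminus\hat D)\times\R^2\into(M\setminus D)\times\R^2 .\]
\end{prop}

We pass to $\hat M$ through infinite cyclic covers, and use the same factor $\R^2$ at each step. The next lemma is a non-linear version of Polterovich's embedding. Its Hamiltonian $p\,h(x)$ is of the kind used to lift one sheet off another in symplectic folding and in \cite[Lemma~3.1]{Gu}.

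\begin{lem}\label{cyclic}
Let $\varpi\colon X\to N$ be an infinite cyclic covering of symplectic manifolds, with $\varpi$ symplectic and with deck group generated by $\tau$. Assume that $h\colon X\to\R$ satisfies $h\circ\tau=h+1$ and that the vector field $V$ defined by $\iota_V\omega=dh$ is complete. Then $X\times\R^2\into N\times\R^2$.
\end{lem}

\begin{proof}
Let $\psi^t$ be the flow of $V$. It preserves $\omega$ and $h$. Define
\[\Phi\colon X\times(0,1)\times\R\to N\times\R^2,\qquad
\Phi(x,q,p)=\bigl(\varpi(\psi^p(x)),\,q+h(x),\,p\bigr).\]
The map $(x,p)\mapsto\psi^p(x)$ pulls $\omega$ back to $\omega+dp\wedge\iota_V\omega$. Hence
\[\Phi^\ast(\omega\oplus dq\wedge dp)=\omega+dp\wedge dh+(dq+dh)\wedge dp=\omega\oplus dq\wedge dp .\]

Suppose that $\Phi(x,q,p)=\Phi(x',q',p')$. Then $p=p'$ and $\psi^p(x')=\tau^m\psi^p(x)$ for some $m\in\Z$. Applying $h$ gives $h(x')=h(x)+m$. The second component of $\Phi$ now gives $q-q'=m$. As $q,q'\in(0,1)$, we have $m=0$, so $q=q'$ and $x=x'$. Thus $\Phi$ is a symplectic embedding, and we conclude by \eqref{strip}.
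\end{proof}

Completeness is essential: for an annulus $N$ of finite area the conclusion would contradict the non-squeezing theorem. The next lemma provides complete flows on $M\setminus D$.

\begin{lem}\label{tangent}
For $M$ and $D$ as in Proposition~\ref{abelian}, every class in $H^1(M;\R)$ is represented by a closed form $\theta$ such that the vector field $V$ defined by $\iota_V\omega=\theta$ is tangent to $D$.
\end{lem}

\begin{proof}
Take a tubular neighborhood $r\colon\mathcal N\to D$ whose fibres are tangent along $D$ to the symplectic orthogonal $TD^\omega$. For any representative $\theta_0$ of the class, we have $\theta_0-r^\ast(\theta_0|_D)=dk$ for some function $k$ on $\mathcal N$. Put $\theta=\theta_0-d(\chi k)$, where $\chi$ has compact support in $\mathcal N$ and equals $1$ near $D$. Then $\theta=r^\ast(\theta_0|_D)$ near $D$, so $\theta$ vanishes on $TD^\omega$. Therefore $V\in(TD^\omega)^\omega=TD$ along $D$.
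\end{proof}

\begin{proof}[Proof of Proposition \ref{abelian}]
Choose closed forms $\theta_1,\dots,\theta_b$ as in Lemma~\ref{tangent} which represent a basis of $H^1(M;\Z)$. Their periods define a surjection $\pi_1(M)\to\Z^b$. Let $M_j$ be the covering associated with the kernel of its first $j$ components, and let $X_j\subset M_j$ be the preimage of $M\setminus D$. Then $X_0=M\setminus D$ and $X_b=\hat M\setminus\hat D$, and each $X_j\to X_{j-1}$ is an infinite cyclic covering.

On $M_j$ we have $\theta_j=dh_j$, and a generator of the deck group of $M_j\to M_{j-1}$ adds $1$ to $h_j$. The vector field dual to $dh_j$ is the lift of a vector field on the closed manifold $M$ which is tangent to $D$. Hence it is complete on $X_j$. Lemma~\ref{cyclic} gives
\[X_b\times\R^2\into X_{b-1}\times\R^2\into\cdots\into X_0\times\R^2.\qedhere\]
\end{proof}

\section{Large neighborhoods of a regular fibre}\label{fibre}

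\begin{prop}\label{nbhd}
Under the assumptions of Theorem~\ref{main},
\[F\times B^{2d}(R)\into\hat M\setminus\hat D\qquad\text{for every }R>0.\]
\end{prop}

The proof concentrates the K\"ahler form near $F$ by a logarithmic potential. At a point, this is the familiar relation between Seshadri constants and symplectic balls, which goes back to McDuff and Polterovich \cite{MP}. A related algebraic fact, the growth of Seshadri constants in abelian covers of varieties of maximal Albanese dimension, is due to Di Cerbo and Lombardi \cite{DL}. We give a direct argument which treats fibres of any dimension and keeps track of $D$.

\subsection{A relative Moser lemma}

\begin{lem}\label{moser}
Let $E$ be a properly embedded submanifold of a manifold $X$ and $\sigma$ a compactly supported $1$-form on $X$. Assume that for each $t\in[0,1]$ the form $\omega_t=\omega+t\,d\sigma$ is symplectic on $X$ and restricts to a symplectic form on $E$. Then $(X\setminus E,\omega_0)$ and $(X\setminus E,\omega_1)$ are symplectomorphic.
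\end{lem}

\begin{proof}
Let $P_t\colon TX|_E\to TE^{\omega_t}$ be the projection along $TE$. Then $\sigma\circ P_t$ is a compactly supported section of the conormal bundle of $E$. Using a tubular neighborhood and a cut-off function, choose a smooth family of functions $k_t$, supported in a fixed compact set and vanishing on $E$, such that $dk_t=\sigma\circ P_t$ along $E$. The form $\sigma-dk_t$ vanishes on $TE^{\omega_t}$. So the compactly supported vector field $Y_t$ defined by $\iota_{Y_t}\omega_t=-(\sigma-dk_t)$ is tangent to $E$. Its flow preserves $E$ and pulls $\omega_t$ back to $\omega$.
\end{proof}

\subsection{Proof of Proposition \ref{nbhd}}

After a translation we may assume that $a(F)=[0]$, and we identify $F$ with $F\times\{0\}\subset\hat M$. The form $f^\ast\omega_0$ descends to the compact manifold $M$. We may therefore rescale the linear coordinates on $\C^g$ so that
\[\beta=\omega-f^\ast\omega_0\]
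is a K\"ahler form on $\hat M$. Since $f$ is constant on $F$, we have $\beta|_F=\omega|_F$.

We first change the form $\omega$. Let $\mu\colon\R^2\to\R$ be a regularized maximum, that is, a smooth convex function which is non-decreasing in each variable and satisfies $\mu(s,t)=\max(s,t)$ for $|s-t|\geq1$ (see \cite[Chapter~I, \S5]{De}). For $\delta>0$ define
\[\Psi_\delta(z)=\mu\Bigl(2R\log\bigl(1+|z|^2/\delta^2\bigr)+2,\ \pi|z|^2\Bigr),\qquad z\in\C^g .\]
This function is smooth and plurisubharmonic. It equals the first argument of $\mu$ where $\pi|z|^2\leq1$, and it equals $\pi|z|^2$ outside a compact set. As $f$ is proper, the function $u_\delta=(\Psi_\delta-\pi|z|^2)\circ f$ on $\hat M$ has compact support. The form
\[\omega^\delta=\omega+dd^cu_\delta=\beta+f^\ast dd^c\Psi_\delta\]
is K\"ahler. So are all the forms $(1-t)\omega+t\omega^\delta$ with $t\in[0,1]$, and they are symplectic on the complex submanifold $\hat D$. Lemma~\ref{moser} with $\sigma=d^cu_\delta$ yields
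\begin{equation}\label{same}
(\hat M\setminus\hat D,\omega^\delta)\cong(\hat M\setminus\hat D,\omega)\qquad\text{for every }\delta>0 .
\end{equation}

Next we examine $\omega^\delta$ near $F$. Since $F$ is regular, $a$ is a proper submersion over a neighborhood of $[0]$ in $a(M)$. By Ehresmann's theorem there are
\begin{itemize}
\item a ball $\Delta\subset\C^d$ centered at $0$ and a holomorphic embedding $j\colon\Delta\to\C^g$ with $j(0)=0$, and
\item a diffeomorphism $\Theta$ from $F\times\Delta$ onto a neighborhood of $F$ in $\hat M$,
\end{itemize}
such that $\Theta(x,0)=x$ and $f(\Theta(x,v))=j(v)$. After a linear change of the variable $v$ and a shrinking of $\Delta$, we may assume that $dj_0$ is an isometry, that $\pi|j|^2\leq1$, and that the image of $\Theta$ is disjoint from $\hat D$.

Put $Q=F\times\{|v|\leq2\}$. For small $\delta\geq0$ define $e_\delta\colon Q\to\hat M\setminus\hat D$ by $e_\delta(x,v)=\Theta(x,\delta v)$, and put
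\[\Omega_\delta=e_\delta^\ast\beta+2R\,dd^c\log\bigl(1+|j(\delta v)/\delta|^2\bigr),\]
where the second term is pulled back from the ball $\{|v|\leq2\}$. The map $j(\delta v)/\delta$ extends smoothly to $\delta=0$ with value $dj_0(v)$. Thus $\Omega_\delta$ is a smooth family of forms for $\delta\in[0,\delta_0]$, where $\delta_0>0$ is small. For $\delta>0$ the map $e_\delta$ is an embedding and $\Omega_\delta=e_\delta^\ast\omega^\delta$. For $\delta=0$ we have
\[\Omega_0=\omega|_F\oplus2R\,dd^c\log(1+|v|^2).\]
So every $\Omega_\delta$ is symplectic.

Since $\beta$ is closed and $e_\delta$ is a smooth homotopy, $\partial_\delta\Omega_\delta=d\eta_\delta$ for a smooth family of $1$-forms $\eta_\delta$ on $Q$. The Moser vector field defined by $\iota_{Y_\delta}\Omega_\delta=-\eta_\delta$ is smooth on the compact set $Q\times[0,\delta_0]$. Hence its flow, started at $\delta=0$, is defined on $F\times\{|v|\leq1\}$ up to some time $\delta_1>0$. This gives
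\[\bigl(F\times\{|v|<1\},\Omega_0\bigr)\into(\operatorname{int}Q,\Omega_{\delta_1})\into(\hat M\setminus\hat D,\omega^{\delta_1}).\]
The left side is $F\times B^{2d}(R)$ by \eqref{fs}, and the right side is $(\hat M\setminus\hat D,\omega)$ by \eqref{same}. \qed

\section{Proof of Theorem \ref{main} and its corollaries}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions~\ref{nbhd} and~\ref{abelian} give
\[F\times B^{2d}(R)\times\R^2\into(\hat M\setminus\hat D)\times\R^2\into(M\setminus D)\times\R^2 .\]
Let $m=\dim_\C F$ and $0<R<w(F)$. Then $B^{2m+2}(R)\into F\times\R^2$. Since $B^{2m+2+2d}(R)\subset B^{2m+2}(R)\times B^{2d}(R)$, we obtain $w(M\setminus D)\geq R$. Hence $w(M\setminus D)\geq w(F)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mad}]
The regular fibres are points, and they form a dense subset of $M$. Apply Theorem~\ref{main} to one of them which does not lie in $D$.
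\end{proof}

\begin{proof}[Proof of Corollary \ref{surfaces}]
Let $F$ be a regular Albanese fibre. It is a point or a smooth compact curve. If it is a point or a curve of positive genus, then $w(F)=\infty$ by Corollary~\ref{mad}, and so $w(M)=\infty$ by Theorem~\ref{main}. In these cases $M$ is not birationally ruled, because $a$ contracts every rational curve and so no rational curve meets $F$.

It remains to treat $F\cong\C P^1$. Then $M$ is birationally ruled, with $F$ as a fibre. Put $S=\int_F\omega$. Since $F$ contains a disc of area $S$, Theorem~\ref{main} gives $w(M)\geq w(F)\geq S$.

Every compact subset of $M\times\R^2$ embeds symplectically in $Y=M\times T^2$, where $T^2$ is a flat torus of sufficiently large area. So it suffices to prove $c(Y)\leq S$. Give $Y$ the product complex structure, fix $(x,t)\in F\times T^2$, and put $A=[F\times\{t\}]$. A genus zero stable map to $Y$ is contracted by $a\times\mathrm{id}\colon Y\to\Alb(M)\times T^2$. If it passes through $(x,t)$, its image therefore lies in $F\times\{t\}$. Consequently the inclusion of $F\times\{t\}$ is the only one-pointed genus zero stable map of class $A$ whose marked point goes to $(x,t)$. Along this curve $TY\cong\mathcal O(2)\oplus\mathcal O\oplus\mathcal O$. Hence the curve is regular and the evaluation map is transverse to $(x,t)$. The Gromov--Witten invariant in Proposition~\ref{gw} is thus equal to $1$, and $c(Y)\leq S$.
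\end{proof}

\begin{proof}[Proof of Corollary \ref{skeleton}]
We recall the construction of the skeleton (compare \cite{Bi}). Suppose that $D$ is dual to $m[\omega]$ with $m>0$. Let $s$ be a holomorphic section of $\mathcal O(D)$ which vanishes transversally along $D$. Choose a Hermitian metric with curvature form $m\omega$, and put $\rho=\|s\|^2$. On $W=M\setminus D$ we have $\omega=dd^c\varphi$, where $\varphi=-\frac1m\log\rho$. The Liouville vector field of $d^c\varphi$ is $\frac1{4\pi}\nabla\varphi$. As $\varphi$ is proper and bounded below, the flow $\psi^{-t}$ of this field exists for all $t\geq0$. The skeleton is $\bigcap_{t\geq0}\psi^{-t}(W)$.

Along the backward flow, $\rho$ increases at the rate $|\nabla\rho|^2/(4\pi m\rho)$. Near $D$ this rate is bounded below by a positive constant, since $s$ vanishes transversally. So the closure $K$ of $\psi^{-1}(W)$ in $W$ is compact. The sets $\psi^{-t}(K)$ are compact and decrease to the skeleton. Hence $U$ contains $\psi^{-t}(W)$ for some $t$, which means that $(W,e^{-t}\omega)\into U$. Corollary~\ref{mad}, applied to the K\"ahler form $e^{-t}\omega$, gives $w(U)=\infty$.
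\end{proof}

\begin{exam}\label{sum}
Let $J$ be the Jacobian of a curve of genus two and $D\subset J$ its theta divisor. Then $D$ is smooth of genus two and $D^2=2$. Give $J$ the flat K\"ahler form dual to $D$. Take a plane quartic with exactly one node, and blow up $\C P^2$ at the node and at $14$ further points of the quartic. The resulting surface $Y$ contains a smooth curve $C$ of genus two with $C^2=-2$. Choose a K\"ahler form on $Y$ for which $C$ and $D$ have the same area.

Let $N$ be Gompf's symplectic sum \cite{Go} of $J$ and $Y$ along $D$ and $C$, performed away from the skeleton of $J\setminus D$. Then $w(N)=\infty$ by Corollary~\ref{skeleton}.

This manifold is simply connected. Indeed, $Y\setminus C$ is simply connected because an exceptional curve meets $C$ transversally in one point. Moreover, $\pi_1(J\setminus D)$ is generated by loops in the boundary of a tubular neighborhood of $D$, because $J\setminus D$ is a Stein surface. Van Kampen's theorem gives $\pi_1(N)=1$.
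\end{exam}

\section{Generalization}\label{general}

We now drop the K\"ahler assumption. In the two cases below, the stabilization contains not only large balls but a whole Euclidean space.

\begin{thm}\label{decomposable}
Let $(M,\omega)$ be a closed symplectic manifold of dimension $2n$ such that $[\omega]$ is a sum of products of classes in $H^1(M;\R)$. Then $\R^{2n+2}\into M\times\R^2$.
\end{thm}

This applies, for instance, to every symplectic form on $T^{2n}$, linear or not, and to every closed symplectic submanifold of such a torus.

\begin{proof}
Write $\omega=\sum_i\theta_i\wedge\eta_i+d\sigma$, where $\theta_i$ and $\eta_i$ are closed $1$-forms. On $\hat M$ we have $\theta_i=dh_i$ with $h_i$ Lipschitz for a lifted Riemannian metric. Hence $\lambda=\sum_ih_i\eta_i+\sigma$ is a primitive of $\omega$ whose norm grows at most linearly with the distance from a base point.

Take a Darboux chart $j$ centered at a point of $\hat M$. After adding the differential of a compactly supported function to $\lambda$, we may assume that near $0$ the Liouville field of $\lambda$ is half the radial vector field of the chart. The Liouville field has linear growth, so its flow $\psi^t$ is complete. For $z\in\R^{2n}$, the point $\psi^t(j(e^{-t/2}z))$ does not depend on $t$ once $t$ is large. This defines a map $\R^{2n}\to\hat M$. On each bounded set it is given by a single value of $t$, so it is injective, and it is symplectic because $(\psi^t)^\ast\omega=e^t\omega$. Proposition~\ref{abelian} now gives $\R^{2n}\times\R^2\into\hat M\times\R^2\into M\times\R^2$.
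\end{proof}

Our last result puts no condition on $H^1(M)$. It covers all compact locally Hermitian symmetric spaces of non-compact type, including fake projective planes.

\begin{thm}\label{npc}
Let $(M,\omega)$ be a closed symplectic manifold of dimension $2n$ which admits a compatible almost complex structure whose metric has non-positive sectional curvature. Then $\R^{4n}\into M\times\R^{2n}$.
\end{thm}

\begin{proof}
Let $X$ be the universal cover of $M$. A simply connected symplectic manifold with a complete compatible metric of non-positive curvature is symplectomorphic to $\R^{2n}$. This was proved by McDuff \cite{Mc} in the K\"ahler case and by Cristofaro-Gardiner \cite{CG} in general. Since $(\R^{2n},-\omega_0)\cong(\R^{2n},\omega_0)$, it suffices to embed $\R^{4n}$ in $(M\times X,\omega\oplus-\omega)$.

We write $D^\ast_\epsilon$ for the bundle of covectors of norm less than $\epsilon$. By Weinstein's neighborhood theorem \cite{We}, for some $\epsilon>0$ there is a symplectic embedding
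\[E=(E_1,E_2)\colon D^\ast_\epsilon M\to(M\times M,\omega\oplus-\omega)\]
which restricts to $x\mapsto(x,x)$ on the zero section. Let $P\colon D^\ast_\epsilon X\to D^\ast_\epsilon M$ be the covering map. Let $\tilde E_2\colon D^\ast_\epsilon X\to X$ be the lift of $E_2\circ P$ which is the identity on the zero section. By uniqueness of lifts, $\tilde E_2$ commutes with deck transformations. The map
\[(E_1\circ P,\ \tilde E_2)\colon D^\ast_\epsilon X\to M\times X\]
is symplectic. If $\xi$ and $\xi'$ have the same image, then $E(P\xi)=E(P\xi')$, so $\xi'=\gamma\xi$ for a deck transformation $\gamma$. But then $\gamma$ fixes the point $\tilde E_2(\xi)$, so $\gamma$ is the identity. Hence $D^\ast_\epsilon X\into M\times X$.

The remaining step is known (compare \cite[Claim~2.1]{Op}). For $o\in X$, the diffeomorphism $\exp_o^{-1}\colon X\to T_oX\cong\R^{2n}$ is $1$-Lipschitz, by the curvature assumption. So pulling back covectors gives $D^\ast_\epsilon\R^{2n}\into D^\ast_\epsilon X$. Finally, $D^\ast_\epsilon\R^{2n}$ contains the product of $2n$ copies of the strip $\R\times(-\epsilon/\sqrt{2n},\epsilon/\sqrt{2n})$, which is symplectomorphic to $\R^{4n}$ by \eqref{strip}.
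\end{proof}

\end{document}
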